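\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Rp}{\mathbb{R}^p}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Id}{\tilde{I}_d}
\newcommand{\Ud}{\tilde{U}_d}
\newcommand{\cws}{\stackrel{*}{\to}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Riesz $s$-equilibrium measures as $s$ approaches $d$]{A short proof that Riesz $s$-equilibrium measures converge to Hausdorff measure as $s$ approaches $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A\subset\Rp$ be a compact, strongly $(\Hd,d)$-rectifiable set of positive $\Hd$-measure. Calef and Hardin proved that the Riesz $s$-equilibrium measures of $A$ have normalized Hausdorff measure as their weak-star limit when $s$ increases to $d$. We give a short, elementary proof. The energy of the part of the equilibrium measure lying in a nearly flat set is bounded below quadratically, and above linearly, in the mass of that part. Comparing the two bounds gives the theorem.
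\end{abstract}

\maketitle

\section{Introduction}

Let $1\le d\le p$ be integers and let $A\subset\Rp$ be compact, with $0<\Hd(A)<\infty$. We normalize Hausdorff measure $\Hd$ to agree with Lebesgue measure $\Ld$ on $\Rd$. We write $\M(A)$ for the finite positive Borel measures carried by $A$, $\M_1(A)$ for those of mass one, and $\mu_E$ for the restriction of $\mu$ to $E$. For $s\in(0,d)$, the Riesz potential, mutual energy and energy are
$$
U_s^\mu(x):=\int\frac{d\mu(y)}{|x-y|^s},\qquad I_s(\mu,\nu):=\int U_s^\mu\,d\nu,\qquad I_s(\mu):=I_s(\mu,\mu).
$$
The minimum of $I_s$ over $\M_1(A)$ is finite and is attained at exactly one measure, the \emph{$s$-equilibrium measure} $\mu^s$ (cf.~\cite{Landkof,Mattila}). On $[-1,1]$, for instance, $\mu^s$ has density proportional to $(1-x^2)^{(s-1)/2}$, which flattens out as $s\uparrow1$.

At $s=d$ there is no equilibrium measure, since $A$ has zero $d$-capacity. The study of equilibrium measures along kernels that degenerate in this way goes back at least to Wallin~\cite{Wallin}. Motivated by the uniform distribution of minimal energy point configurations for $s\ge d$ (cf.~\cite{HS,BHS}), Calef and Hardin~\cite{CH} identified the limit of $\mu^s$ for the following class of sets. A map $\varphi$ is called \emph{$L$-bi-Lipschitz} if $L^{-1}|a-b|\le|\varphi(a)-\varphi(b)|\le L|a-b|$ throughout its domain, and $\dim$ denotes Hausdorff dimension.

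\begin{definition}[{\cite[Definition 1.1]{CH}}]\label{df:rect}
The set $A$ is \emph{strongly $(\Hd,d)$-rectifiable} if for each $L>1$ one can find compact sets $K_1,\dots,K_N\subset\Rd$ and $L$-bi-Lipschitz maps $\varphi_i:K_i\to\Rp$ whose images $A_i:=\varphi_i(K_i)$ satisfy
\begin{itemize}
\item[1.] $\Hd(A_i\cap A_j)=0$ whenever $i\ne j$;
\item[2.] $\dim A_0<d$, where $A_0:=A\setminus(A_1\cup\dots\cup A_N)$.
\end{itemize}
\end{definition}

On replacing $K_i$ by the compact set $\varphi_i^{-1}(A)$ and discarding empty sets, we may assume that $\emptyset\ne A_i\subset A$ for $1\le i\le N$. We call such a family an \emph{$L$-atlas} of $A$.

The proof in \cite{CH} first develops the normalized $d$-energy and $d$-potential
$$
\Id(\mu):=\lim_{s\uparrow d}(d-s)I_s(\mu),\qquad \Ud^\mu(x):=\lim_{s\uparrow d}(d-s)U_s^\mu(x),
$$
using the Fourier transform, the density theorem for rectifiable sets, order-two densities and a maximal inequality. It then shows that every cluster point of $\mu^s$ minimizes $\Id$. This requires comparing energies with different exponents, and three further lemmas to control the interactions between the pieces $A_i$. Calef~\cite{Calef} treated strictly self-similar fractals by a scaling argument. More recently, Clark and Laugesen~\cite{CL} (for $p=d$) and Fan and Laugesen~\cite{FL} (for $p\geq d$) gave direct proofs that
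\begin{equation}\label{eq:cap}
\lim_{s\uparrow d}(d-s)I_s(\mu^s)=\frac{\omega_d}{\Hd(A)},
\end{equation}
where $\omega_d$ is the area of the unit sphere in $\Rd$. Their lower bound rests on an integral formula of G\"otz~\cite{Gotz}. They do not reprove the convergence of the measures.

\subsection{Main Results}

Throughout, $\sigma:=\Hd_A$ and $\lambda^d:=\sigma/\sigma(A)$, and a starred arrow denotes weak-star convergence. Our purpose is to give a simple proof of the main theorem of \cite{CH}.

\begin{theorem}[{\cite[Theorem 1.3]{CH}}]\label{th:conv}
If $A\subset\Rp$ is compact and strongly $(\Hd,d)$-rectifiable and $\Hd(A)>0$, then $\mu^s\cws\lambda^d$ as $s\uparrow d$.
\end{theorem}

The idea is to estimate $\mu^s(E)$ directly for a compact subset $E$ of one piece $A_i$. The energy of $\mu^s_E$ is bounded below by a multiple of $\mu^s(E)^2$, by the Cauchy--Schwarz inequality, and above by a multiple of $\mu^s(E)$, by minimality. Cancelling one factor leaves an asymptotically sharp upper bound for $\mu^s(E)$. Since masses add, the pieces need no gluing. The argument works with one exponent at a time, and it uses neither $\Id$, nor Fourier analysis, nor any differentiation theorem.

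The ingredients have precedents. The linear bound is classical, and appears in the proof of \cite[Lemma 3.4]{CH}, where it serves to control an error term. The trial measure in Lemma~\ref{lem:upper} is essentially that of \cite{FL}. Lemma~\ref{lem:lower} is the lower bound of \cite{CL}, carried to a chart as in \cite{FL}. We keep from \cite{CL} the device of thickening the set, but test against the thickened set directly, which dispenses with G\"otz's formula and the evaluation of its constant. What we add is this shortcut and the cancellation described above. All four lemmas that we use for Theorem~\ref{th:conv} are proved below.

The other theorem of \cite{CH} is no longer needed for Theorem~\ref{th:conv}. For completeness we show that it follows from the same estimates and the Lebesgue differentiation theorem.

\begin{theorem}[{\cite[Theorem 1.2]{CH}}]\label{th:energy}
Let $A$ be as in Theorem~\ref{th:conv} and let $\mu\in\M(A)$.
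\begin{itemize}
\item[1.] The limit $\Id(\mu)$ exists in $[0,\infty]$. It equals $\omega_d\int(d\mu/d\sigma)^2\,d\sigma$ if $\mu\ll\sigma$, and is infinite otherwise.
\item[2.] When $\Id(\mu)$ is finite, $\Ud^\mu$ exists and is finite $\mu$-a.e., and $\int\Ud^\mu\,d\mu=\Id(\mu)$.
\item[3.] The only minimizer of $\Id$ over $\M_1(A)$ is $\lambda^d$.
\end{itemize}
\end{theorem}

(In \cite{CH} the unit ball of $\Rd$ is given $\Hd$-measure $2^d$, which changes the constant $\omega_d$ to $2^dd$.)

Section~\ref{sec:conv} contains the whole proof of Theorem~\ref{th:conv}, and Section~\ref{sec:energy} contains the proof of Theorem~\ref{th:energy}. In both sections $A$ satisfies the hypotheses of these theorems.

\section{The Weak-Star Limit of $\mu^s$}\label{sec:conv}

We rescale the kernel, on both $\Rd$ and $\Rp$, by setting
$$
k_s(x):=\frac{d-s}{\omega_d}\,|x|^{-s},
$$
and we write $u_s^\mu$ and $J_s$ for the corresponding multiples of $U_s^\mu$ and $I_s$. In polar coordinates on $\Rd$,
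\begin{equation}\label{eq:ball}
\int_{B(0,r)}k_s\,d\Ld=r^{d-s},
\end{equation}
which tends to $1$ as $s\uparrow d$ for every $r>0$. Here $B(a,r)$ is the closed ball. The maps of an $L$-atlas change both $\Hd$ and $k_s$ by a factor of at most $L^d$. That is, for Borel sets $S\subset K_i$ and points $a,b\in K_i$,
\begin{equation}\label{eq:distort}
L^{-d}\Ld(S)\le\sigma(\varphi_i(S))\le L^d\Ld(S),\qquad
L^{-d}k_s(a-b)\le k_s(\varphi_i(a)-\varphi_i(b))\le L^dk_s(a-b).
\end{equation}

The first lemma collects three textbook facts (cf.~\cite{Landkof,Mattila}).

\begin{lemma}\label{lem:facts}
Let $s\in(0,d)$.
\begin{itemize}
\item[(a)] $J_s(\mu,\nu)^2\le J_s(\mu)J_s(\nu)$ for finite positive measures $\mu,\nu$ on $\Rd$.
\item[(b)] If $\mu\in\M(A)$ and $J_s(\mu)<\infty$, then $\mu(F)=0$ for every Borel set $F$ with $\dim F<s$.
\item[(c)] $J_s(\mu^s_E)\le\mu^s(E)J_s(\mu^s)$ for every Borel set $E$.
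\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\alpha=(d+s)/2$, so that $\alpha<d<2\alpha$. By translation, rotation and scaling,
$\int_{\Rd}|x-z|^{-\alpha}|y-z|^{-\alpha}dz=\gamma|x-y|^{-s}$ with $0<\gamma<\infty$. Hence $\gamma I_s(\mu,\nu)=\int U_\alpha^\mu U_\alpha^\nu\,d\Ld$, and (a) is the Cauchy--Schwarz inequality in $L^2(\Ld)$.

(b) A closed set $S$ that meets $\{U_s^\mu\le M\}$ has $\mu(S)\le M(\diam S)^s$. As $\mathcal H^s(F)=0$, covering by such sets gives $\mu(F\cap\{U_s^\mu\le M\})=0$ for every $M$. Since $U_s^\mu<\infty$ $\mu$-a.e., (b) follows.

(c) For $|t|\le1$ the measure $\mu^s+t\,(\mu^s_E-\mu^s(E)\mu^s)$ lies in $\M_1(A)$. Its energy is a quadratic polynomial in $t$ that is smallest at $t=0$, so the linear term vanishes. Thus $\mu^s(E)J_s(\mu^s)=J_s(\mu^s,\mu^s_E)\ge J_s(\mu^s_E)$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\limsup_{s\uparrow d}J_s(\mu^s)\le1/\sigma(A)$.
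\end{lemma}

\begin{proof}
Take an $L$-atlas, and let $D\geq1$ bound the diameters of the $K_i$. By \eqref{eq:distort} and \eqref{eq:ball},
\begin{equation}\label{eq:piece}
\int_{A_i}k_s(x-y)\,d\sigma(y)\le L^{2d}D^{d-s}\qquad(x\in A_i).
\end{equation}
The overlaps of the $A_i$ and the set $A_0$ are $\sigma$-null. By inner regularity there are therefore disjoint compact sets $C_i\subset A_i$ whose union $C$ has $\sigma(C)\ge\sigma(A)/L$. Distinct $C_i$ are a positive distance apart, so \eqref{eq:piece} gives $u_s^{\sigma_C}\le L^{2d}D^{d-s}+O(d-s)$ uniformly on $C$. Comparing $\mu^s$ with the probability measure $\sigma_C/\sigma(C)$, we obtain
$$
\limsup_{s\uparrow d}J_s(\mu^s)\le\frac{L^{2d}}{\sigma(C)}\le\frac{L^{2d+1}}{\sigma(A)}.
$$
Now let $L\downarrow1$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $E$ be a compact subset of a piece $A_i$, $1\le i\le N$, of an $L$-atlas, and let $c>L^{2d}\sigma(E)$. Then there is an $s_0<d$ such that
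$$
\mu(E)^2\le c\,J_s(\mu_E)\qquad\text{for all $s\in(s_0,d)$ and all $\mu\in\M(A)$.}
$$
\end{lemma}

\begin{proof}
We may assume $E\neq\emptyset$. Let $K:=\varphi_i^{-1}(E)$, and let $\nu$ be the image of $\mu_E$ under $\varphi_i^{-1}$. By \eqref{eq:distort}, $J_s(\nu)\le L^dJ_s(\mu_E)$ and $L^d\Ld(K)<c$. Since $K$ is compact, we can fix $\delta>0$ so that $G:=K+B(0,\delta)$ also satisfies $L^d\Ld(G)<c$. Put $m:=\Ld_G$. By \eqref{eq:ball},
$$
u_s^m\ge\delta^{d-s}\quad\text{on }K,\qquad u_s^m\le(\diam G)^{d-s}\quad\text{on }G.
$$
Lemma~\ref{lem:facts}(a) now gives
$$
\delta^{2(d-s)}\mu(E)^2\le J_s(m,\nu)^2\le J_s(m)J_s(\nu)\le(\diam G)^{d-s}L^d\Ld(G)\,J_s(\mu_E).
$$
The factors $\delta^{2(d-s)}$ and $(\diam G)^{d-s}$ do not depend on $\mu$ and tend to $1$ as $s\uparrow d$.
\end{proof}

These estimates combine to give the mass bound on which the theorem rests.

\begin{lemma}\label{lem:mass}
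If $E$ is as in Lemma~\ref{lem:lower}, then $\limsup_{s\uparrow d}\mu^s(E)\le L^{2d}\lambda^d(E)$.
\end{lemma}

\begin{proof}
Let $c>L^{2d}\sigma(E)$. For $s$ near $d$, Lemmas~\ref{lem:lower} and~\ref{lem:facts}(c) give
$$
\mu^s(E)^2\le c\,J_s(\mu^s_E)\le c\,\mu^s(E)J_s(\mu^s),
$$
and so $\mu^s(E)\le c\,J_s(\mu^s)$. Apply Lemma~\ref{lem:upper} and let $c\downarrow L^{2d}\sigma(E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:conv}}

\begin{proof}
Let $F\subset A$ be closed, and take an $L$-atlas. By Lemma~\ref{lem:facts}(b), $\mu^s(A_0)=0$ once $s>\dim A_0$. Since the overlaps of the $A_i$ are $\lambda^d$-null, Lemma~\ref{lem:mass} yields
$$
\limsup_{s\uparrow d}\mu^s(F)\le\sum_{i=1}^N\limsup_{s\uparrow d}\mu^s(F\cap A_i)\le L^{2d}\sum_{i=1}^N\lambda^d(F\cap A_i)=L^{2d}\lambda^d(F).
$$
Letting $L\downarrow1$, we find that $\limsup_{s\uparrow d}\mu^s(F)\le\lambda^d(F)$ for every closed $F\subset A$. For probability measures this is equivalent to $\mu^s\cws\lambda^d$, by the portmanteau theorem \cite[Theorem 2.1]{Billingsley}.
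\end{proof}

We remark that summing the inequality $\mu^s(E)\le c\,J_s(\mu^s)$ over $E=A_1,\dots,A_N$ and letting $L\downarrow1$ gives $\liminf_{s\uparrow d}J_s(\mu^s)\ge1/\sigma(A)$. Together with Lemma~\ref{lem:upper}, this recovers \eqref{eq:cap}.

\section{The Normalized $d$-Energy and Its Minimizer}\label{sec:energy}

As in \cite{CH}, we compute the limiting potential and apply Fatou's lemma. Lemma~\ref{lem:lower} takes the place of the Fourier transform, and a symmetrization (Schur's test) takes the place of the maximal inequality.

\begin{lemma}\label{lem:potential}
The potentials $u_s^\sigma$, $0<s<d$, are uniformly bounded on $A$. If $\mu\in\M(A)$ and $d\mu=f\,d\sigma$, then $u_s^\mu\to f$ $\sigma$-a.e.\ as $s\uparrow d$.
\end{lemma}

\begin{proof}
Take an $L$-atlas. Given $x\in A$, let $x_i$ be a point of $A_i$ nearest to $x$. Then $|x_i-y|\le2|x-y|$ for $y\in A_i$, so \eqref{eq:piece} gives $u_s^\sigma(x)\le N(2L^2D)^d$.

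Next let $0\le g\in L^1(\Ld)$, and let $g_r(a)$ be the mean of $g$ over $B(a,r)$. Writing $|x|^{-s}=s\int_{|x|}^\infty r^{-s-1}dr$, we have
$$
(k_s*g)(a)=\frac sd\int_0^\infty g_r(a)\,(d-s)r^{d-s-1}\,dr.
$$
For each $\delta>0$, the range $r>\delta$ contributes $O(d-s)$, because $r^dg_r(a)$ is bounded. On $(0,\delta)$ the weight $(d-s)r^{d-s-1}$ has integral $\delta^{d-s}$, which tends to $1$. Hence $(k_s*g)(a)\to g(a)$ at every Lebesgue point $a$ of $g$.

Apply this to the functions $g^i$ equal to $f\circ\varphi_i$ on $K_i$ and to zero elsewhere. For $\sigma$-a.e.\ $x$ there is exactly one $i$ with $x\in A_i$, and $a:=\varphi_i^{-1}(x)$ is a Lebesgue point of $g^i$. The other pieces are at positive distance from $x$, so they contribute $O(d-s)$ to $u_s^\mu(x)$. By \eqref{eq:distort}, the contribution of $A_i$ is within a factor $L^{2d}$ of $(k_s*g^i)(a)$. Therefore
$$
L^{-2d}f(x)\le\liminf_{s\uparrow d}u_s^\mu(x)\le\limsup_{s\uparrow d}u_s^\mu(x)\le L^{2d}f(x)\qquad\text{for $\sigma$-a.e.\ $x$.}
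$$
Let $L\downarrow1$ along a sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{th:energy}}

\begin{proof}
Suppose first that $\liminf_{s\uparrow d}J_s(\mu)<\infty$, and take an $L$-atlas. Then $\mu(A_0)=0$ by Lemma~\ref{lem:facts}(b). If $E\subset A_i$ is compact and $\sigma(E)=0$, then Lemma~\ref{lem:lower} applies with every $c>0$, so $\mu(E)=0$. By inner regularity, $\mu\ll\sigma$. Thus $\Id(\mu)=\infty$ whenever $\mu$ is not absolutely continuous with respect to $\sigma$.

Now let $d\mu=f\,d\sigma$. Lemma~\ref{lem:potential} and Fatou's lemma give $\liminf_{s\uparrow d}J_s(\mu)\ge\int f^2d\sigma$. If this integral is finite, then the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$, Lemma~\ref{lem:potential} and dominated convergence give
$$
J_s(\mu)\le\int f^2u_s^\sigma\,d\sigma\longrightarrow\int f^2\,d\sigma\qquad\text{as }s\uparrow d.
$$
This proves the first claim. The second follows because $\Ud^\mu=\omega_df$ $\mu$-a.e., by Lemma~\ref{lem:potential}. The third follows from the identity
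$$
\int f^2\,d\sigma=\frac1{\sigma(A)}+\int\Big(f-\frac1{\sigma(A)}\Big)^2d\sigma,
$$
which holds whenever $\int f\,d\sigma=1$.
\end{proof}

\end{document}
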